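# A higher-rank Gross–Stark formula for the adjoint of a Hilbert modular form of weight one

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a weight one form $g$ over $\mathbb Q$, Rivero and Rotger expressed the Hida–Rankin value $L_p(g,g^*,1)$ through a $2\times2$ regulator, up to an algebraic factor and under two residual hypotheses. We prove an exact formula over every totally real field $F$, with no residual hypotheses. If $F$ has degree $d$ and $r$ primes above $p$, then $L_p(g,g^*,s)$ vanishes to order at least $r-1$ at $s=1$. Its $(r-1)$-st derivative is given by regulators of sizes $d+r$ and $d$. The main step is an exceptional zero formula of arbitrary order, which holds in every weight.

## 1. Introduction

### 1.1. Known results

Let $g$ be a weight one newform over $\mathbb Q$ of level prime to $p$. Let $\rho$ be its Artin representation, $\alpha,\beta$ its Hecke roots at $p$, and $L$ a large enough coefficient field. Let $I_p(g)$ be the coefficient of the stabilisation $g_\alpha$ in the ordinary projection of $g_\alpha\cdot\sum_{p\nmid n}\sigma_{-1}(n)q^n$. Up to $L^\times$, this is the Hida–Rankin value $L_p^{g_\alpha}(g,g^*,1)$ [DLR, Lemma 4.2].

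Darmon, Lauder and Rotger [DLR] conjectured that

$$I_p(g)=\frac{\log_p(u_{\alpha\otimes\bar\beta})\log_p(v_1)-\log_p(v_{\alpha\otimes\bar\beta})\log_p(u_1)}{\log_p(u_{\alpha\otimes\bar\beta})}\pmod{L^\times},\tag{1}$$

where $u$ is a unit and $v$ a $p$-unit attached to $\operatorname{ad}^0\rho$. Rivero and Rotger [RR] proved (1), and Rivero [Ri, Theorem 1.1] gave a second proof. Both assume:

- **(H1)** $\rho$ is irreducible modulo $p$;
- **(H2)** $\alpha\not\equiv\beta$ modulo $p$;
- **(H3)** $\rho$ is not induced from a real quadratic field in which $p$ splits.

The papers [RRV], [Ma] and [DM] identify such quotients of regulators with algebraic $\mathcal L$-invariants. Maksoud [Ma] also formulates an extra zero conjecture for general Artin motives.

In weight at least two over $\mathbb Q$, the corresponding exceptional zero formula is due to Hida [H88], Citro [Ci] and Dasgupta [Da]. Over totally real fields, Hida [H06] computed Greenberg's algebraic adjoint $\mathcal L$-invariant, under some hypotheses, as a Jacobian of $U_{\mathfrak p}$-eigenvalues. Rosso [Ro] proved the analytic formula for certain weight two Steinberg forms when there is one prime above $p$, and for certain base changes of these. He observes that the method cannot go beyond the first derivative without a new idea.

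In weight one over $F\neq\mathbb Q$, there are criteria for étaleness of the eigenvariety [BDF]. I know of no analogue of (1) in that setting.

### 1.2. The objects

Let $p$ be odd, and fix $\overline{\mathbb Q}\subset\overline{\mathbb Q}_p\cong\mathbb C$. Put $\log_pp=0$ and $\langle x\rangle^s=\exp(s\log_px)$ for $x\in\mathbb Q_p^\times$ and $s\in\mathbb Z_p$. Reciprocity maps send uniformisers to arithmetic Frobenius elements.

Let $F$ be totally real of degree $d$, and let $\mathfrak p_1,\dots,\mathfrak p_r$ be its primes above $p$. They may be ramified. At $\mathfrak p_i$, write $F_i$ for the completion, $\varpi_i$ for a uniformiser, $\operatorname{ord}_i$ for the normalised valuation, and $G_i\subset G_F$ for a decomposition group. Put $\log_i=\log_p\circ N_{F_i/\mathbb Q_p}$.

**The $L$-function.** Let $f$ be a nearly ordinary $p$-adic Hilbert cuspidal eigenform of tame level $\mathfrak N$. Call $f$ *étale* if its generalised Hecke eigenspace, among nearly ordinary $p$-adic cusp forms of its weight, is a line. This is the condition for the coefficient $\operatorname{pr}_f(\phi)$ of $f$ in a form $\phi$ to be defined. Details are in §2.

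Fix a divisor $\mathfrak M$ of $\mathfrak N$. Let $\mathcal E(s)$ be the $p$-depleted Eisenstein series of weight zero. Its constant term is $0$, and its coefficient at an ideal $\mathfrak n$ is

$$\sum_{\mathfrak{ab}=\mathfrak n,\ (\mathfrak a,\mathfrak M)=1}N\mathfrak a^{-1}\langle N\mathfrak a\rangle^{1-s}\langle N\mathfrak b\rangle^{s-1}$$

if $\mathfrak n$ is prime to $p$, and $0$ otherwise. For étale $f$, put

$$L_p(f,f^*,s)=\operatorname{pr}_f\big(\mathcal E(s)f\big),\qquad s\in\mathbb Z_p.\tag{2}$$

This is Hida's construction of the $p$-adic Rankin convolution [H88, H91], with both forms held fixed. Normalisations in the literature differ by elementary factors, so we take (2) as the definition. For $F=\mathbb Q$ and $\mathfrak M=1$, we have $L_p(g_\alpha,g_\alpha^*,1)=I_p(g)$ exactly.

Let $\zeta_{F,p}$ be the Deligne–Ribet zeta function, and put

$$C=2^{-d-1}\cdot\operatorname*{Res}_{s=1}\zeta_{F,p}(s)\cdot\prod_{\mathfrak q\mid\mathfrak M}(1-N\mathfrak q^{-1}).$$

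By Colmez's residue formula [Co], $C\ne0$ if and only if Leopoldt's conjecture holds for $(F,p)$. In particular, $C\neq0$ when $F/\mathbb Q$ is abelian [Br].

**The regulators.** Let $g$ be a cuspidal Hilbert newform over $F$ of parallel weight one. Let $\rho:G_F\to\mathrm{GL}_2(L)$ be its Artin representation, and $\mathfrak N$ the prime-to-$p$ part of its conductor. Assume that $g$ is *$p$-regular*: for each $i$, in a suitable basis,

$$\rho|_{G_i}=\operatorname{diag}(\beta_i,\alpha_i)\quad\text{with characters }\alpha_i\ne\beta_i.$$

The choice of $\alpha=(\alpha_i)$ determines a nearly ordinary stabilisation $g_\alpha$.

Let $W=\operatorname{ad}^0\rho$, and let $H/F$ be a finite Galois extension through which $W$ factors. Put

$$\mathcal U=(\mathcal O_H^\times\otimes W)^{G_F}\ \subset\ \mathcal U'=(\mathcal O_H[1/p]^\times\otimes W)^{G_F}.$$

In the $i$-th basis, an element $u\in\mathcal U'$ is a matrix $\left(\begin{smallmatrix}u^0&u^+\\u^-&-u^0\end{smallmatrix}\right)$ with entries in $H^\times\otimes L$. The entry $u^0$ is fixed by $G_i$, so it lies in $F_i^\times\otimes L$.

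Let $H_i$ be the completion of $H$ determined by $G_i$. Extend each embedding $\tau:F_i\to\overline{\mathbb Q}_p$ to an embedding $\tilde\tau$ of $H_i$. As $i$ varies, there are $d$ embeddings $\tau$ in all. Using the $i$-th basis, define $L$-linear forms on $\mathcal U'$ by

$$o_i(u)=\operatorname{ord}_i(u^0),\qquad l_i(u)=\log_i(u^0),\qquad m_\tau(u)=\log_p\tilde\tau(u^-).$$

Each complex conjugation, and each $G_i$, fixes exactly a line in $W$, and $W^{G_F}=0$. Dirichlet's $S$-unit theorem therefore gives $\dim\mathcal U=d$ and an isomorphism $(o_i):\mathcal U'/\mathcal U\cong L^r$. Choose a basis $u_1,\dots,u_d$ of $\mathcal U$, and $v_1,\dots,v_r\in\mathcal U'$ with $o_j(v_i)=\delta_{ij}$. Set

$$R=\det\big(m_\tau(u_a)\big),\qquad R'=\det\begin{pmatrix}m_\tau(u_a)&l_j(u_a)\\ m_\tau(v_i)&l_j(v_i)\end{pmatrix}.$$

For fixed $\alpha$, other choices multiply $R$ and $R'$ by the same non-zero number.

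### 1.3. New results

**Theorem A.** *Let $g$ be a $p$-regular cuspidal newform of parallel weight one over a totally real field $F$.*

1. *If $R\ne0$, then $g_\alpha$ is étale.*
2. *If $g_\alpha$ is étale, then $L_p(g_\alpha,g_\alpha^*,s)$ vanishes to order at least $r-1$ at $s=1$, and*
$$R\cdot\lim_{s\to1}\frac{L_p(g_\alpha,g_\alpha^*,s)}{(s-1)^{r-1}}=C\cdot R'.$$

*So the limit exists and equals $CR'/R$ whenever this quotient is defined.*

Over $\mathbb Q$, the condition $R\ne0$ is equivalent to (H3), as we show in §6. We obtain (1) with its exact constant, without (H1), and with (H2) weakened to $\alpha\ne\beta$.

**Corollary 1.** *Let $F=\mathbb Q$ and $p\nmid N$, where $N$ is the level of $g$. Assume $\alpha\ne\beta$ and (H3). Let $u$ span $\mathcal U$, and let $v\in\mathcal U'$ satisfy $\operatorname{ord}_p(v^0)=1$. Then*

$$I_p(g)=\frac{p-1}{4p}\cdot\frac{\log_p(u^-)\log_p(v^0)-\log_p(v^-)\log_p(u^0)}{\log_p(u^-)}.$$

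Here $u^0$ and $u^-$ are the components called $u_1$ and $u_{\alpha\otimes\bar\beta}$ in (1).

**Corollary 2.** *In each of the following cases $R\neq0$ and $C\neq0$, so that unconditionally*

$$L_p(g_\alpha,g_\alpha^*,s)=C\,\frac{R'}{R}\,(s-1)^{r-1}+O\big((s-1)^r\big).$$

*(a) $F/\mathbb Q$ is abelian, and the cuspidal $p$-regular form $g$ is the base change of a $p$-regular form over $\mathbb Q$ satisfying (H3). The $\alpha_i$ all come from one character $\alpha$ of $G_{\mathbb Q_p}$.*

*(b) $F$ is real quadratic, $p$ splits in $F$, $g$ is $p$-regular, and $\operatorname{Ind}_F^{\mathbb Q}W$ is absolutely irreducible. Here $\alpha_1$ is arbitrary, and the assertion holds for at least one of the two choices of $\alpha_2$.*

Case (a) includes exotic forms with $r$ arbitrarily large. The forms in (b) are exotic and are not twists of base changes.

The analytic part of Theorem A holds in all weights. In §3 we attach to an étale $f$ the Jacobian

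$$\mathcal L(f)=\det\Big(-\frac{\partial A_i}{\partial t_j}(0)\Big)_{1\le i,j\le r}.$$

Here $A_i$ is the normalised $U_{\mathfrak p_i}$-eigenvalue in the family through $f$, and $t_j$ is the weight variable at $\mathfrak p_j$. Up to normalisation, this is the Jacobian of [H06]. Over $\mathbb Q$ it equals $-2a_p'(k)/a_p(k)$.

**Theorem B.** *For every étale nearly ordinary eigenform $f$ over $F$,*

$$L_p(f,f^*,s)=C\,\mathcal L(f)\,(s-1)^{r-1}+O\big((s-1)^r\big).$$

By Hida's control theorem [H89a, Theorem 2.4], this applies to every nearly ordinary newform of cohomological weight and tame conductor $\mathfrak N$. If $C\neq0$, the adjoint quotient $L_p(f,f^*,s)/\zeta_{F,p}(s)$ therefore has a zero of order at least $r$, and its $r$-th Taylor coefficient is an explicit rational multiple of $\mathcal L(f)$.

### 1.4. Method and limits

For $r=1$, Theorem B is essentially Hida's argument with an "improved" $L$-function [H88]; compare [GS]. For general $r$ we use $2^r$ partially improved functions. Improving one prime at a time is an idea used by Barrera, Dimitrov and Jorza [BDJ] for the standard $L$-function.

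The new point is in §4. The Rankin function, multiplied by a weight variable $\kappa$, is known inductively on $r+1$ coordinate hyperplanes. This determines its Taylor expansion through degree $r$. The answer is a determinant whose rows sum to multiples of $\kappa$. Determinants with vanishing row sums also occur in Spiess's work [Sp]. The Galois-theoretic part follows the ideas of [BD], [DDP] and [RR].

We do not prove that $R$ or $R'$ is non-zero in general. If Leopoldt's conjecture fails, the theorems say only that the order of vanishing is at least $r$. For $F\ne\mathbb Q$, we do not compare the adjoint quotient with the symmetric square $L$-function of [Ro].

## 2. Background on $p$-adic Hilbert modular forms

Let $K/\mathbb Q_p$ be a sufficiently large finite extension, with ring of integers $\mathcal O$. Let $\mathcal Y$ be the monoid of integral finite ideles of $F$. For a finite idele $y$, write $(y)$ for its ideal and $y_p=(y_i)$ for its component at $p$.

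Let $\Gamma_n$ be the group of $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{GL}_2(\widehat{\mathcal O}_F)$ with $c\equiv0$ and $d\equiv1$ modulo $\mathfrak Np^n$, and $a\equiv1$ modulo $p^n$. A *classical form* is a holomorphic adelic Hilbert modular form of some parallel weight $k$ and some level $\Gamma_n$. We use the automorphy factor $\prod(cz+d)^k$, with no power of the determinant. Products of classical forms are classical.

For $y_\infty\gg0$, the Fourier expansion is

$$\phi\begin{pmatrix}y&x\\0&1\end{pmatrix}=a_0(y_{\rm f}\mathfrak d,\phi)+\sum_{\xi\gg0}a(\xi y_{\rm f}\mathfrak d,\phi)\,e^{-2\pi\operatorname{Tr}(\xi y_\infty)}\psi_F(\xi x).$$

Here $\mathfrak d$ is a finite idele generating the different, $\psi_F$ is the standard additive character, and $a(\cdot,\phi)$ is supported on $\mathcal Y$. These $a(y,\phi)$ are the coefficients $\mathbf a_p(y,|\det|\phi)$ of [H91, Theorem 1.1], with $v=0$.

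For cuspidal $\phi$, multiplying Fourier series gives

$$a(y,E\phi)=a_0(y,E)\,a(y,\phi)+\sum_{\xi\in F,\ 0\ll\xi\ll1}a(\xi y,E)\,a((1-\xi)y,\phi).\tag{3}$$

The sum is finite. We use (3) to multiply arbitrary bounded systems of coefficients. This product is continuous for the supremum norm.

The Hecke operators $T(y)$, for $y\in\mathcal Y$, satisfy $a(1,T(y)\phi)=a(y,\phi)$. If $y$ is supported at primes dividing $\mathfrak Np$, then

$$a(y',T(y)\phi)=a(yy',\phi)\qquad(y'\in\mathcal Y).\tag{4}$$

For $\mathfrak q\nmid\mathfrak Np$, let $S_{\mathfrak q}$ be translation by the central element $\varpi_{\mathfrak q}$, and put $T_{\mathfrak q}=T(\varpi_{\mathfrak q})$. Then

$$a(y,T_{\mathfrak q}\phi)=a(y\varpi_{\mathfrak q},\phi)+N\mathfrak q^{-1}a(y/\varpi_{\mathfrak q},S_{\mathfrak q}\phi)\qquad(y\in\mathcal Y).\tag{5}$$

Every $T(y)$ is a polynomial in the operators just described.

Let $V$ be the closure, in the space of bounded functions $\mathcal Y\to K$, of the span of the classical cusp forms of weights $k\ge2$ with coefficients in $K$. We use four standard facts.

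**Fact 1** ([H89a, Theorem 2.3], [H91, §3]). The Hecke operators extend continuously to $V$. They give an action of the compact algebra $\mathbf h=\varprojlim h_n$, where $h_n$ is the Hecke $\mathcal O$-algebra of the space $\mathcal S_n$ of weight two cusp forms of level $\Gamma_n$. The $T(y)$ span a dense submodule of $\mathbf h$. The pairing $a(1,T\phi)$ identifies $V$ with the space of continuous $\mathcal O$-linear maps $\mathbf h\to K$.

Let $Z$ be the narrow ray class group modulo $\mathfrak Np^\infty$, and put $\mathbf G=Z\times\mathcal O_{F,p}^\times$. The operators $S_{\mathfrak q}$ and $T(u)$, for $u\in\mathcal O_{F,p}^\times$, define a continuous map $\mathcal O[[\mathbf G]]\to\mathbf h$. Write $\mathbf G$ as the product of a finite group and a finite free $\mathbb Z_p$-module $\mathbf G_0$. Put $e=\lim T(p_p)^{n!}$ and $\mathbf h^{\rm no}=e\mathbf h$.

**Fact 2** ([H89a, Theorem 2.4]). The algebra $\mathbf h^{\rm no}$ is finite and torsion-free over $\mathcal O[[\mathbf G_0]]$.

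Facts 1 and 2 are also summarised in [Ro, §2.2].

**Fact 3** ([Ca], [Wi], [Ta], [RT], [H89a, §2], [H89b, Theorem I]). A cuspidal eigensystem $\lambda$ of parallel weight one or two has a Galois representation $\rho_\lambda$. For $\mathfrak q\nmid\mathfrak Np$, Frobenius has trace $\lambda(T_{\mathfrak q})$ and determinant $N\mathfrak q^{-1}\lambda(S_{\mathfrak q})$. Local–global compatibility holds away from $p$.

- In weight one, $\rho_\lambda$ is irreducible, totally odd and of finite image, and compatibility holds at all places.
- In weight two, the operators $T(y)$ with $y$ supported at $p$ act by scalars on the part of $e\mathcal S_n$ belonging to a given automorphic representation. For $\lambda$ occurring in $e\mathcal S_n$, the restriction $\rho_\lambda|_{G_i}$ has a one-dimensional quotient $\delta_i$ with $\delta_i(\operatorname{rec}y)=\lambda(T(y))$ for all non-zero integral $y\in F_i$.

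**Fact 4** ([Sh, §3], [DR]; see [DDP, §2]). For even $k\ge4$, there is a form of weight $k$ and level one with

$$a(y)=\sum_{\mathfrak a\mid(y)}N\mathfrak a^{k-1},\qquad a_0=2^{-d}\zeta_F(1-k).$$

The operator $S_{\mathfrak q}$ acts on it by $N\mathfrak q^k$. If $(p-1)\mid k$, then $\zeta_{F,p}(1-k)=\zeta_F(1-k)\prod_i(1-N\mathfrak p_i^{k-1})$. For some $\gamma\ne1$ in $1+p\mathbb Z_p$, the function $(\gamma^\kappa-1)\zeta_{F,p}(1-\kappa)$ lies in $\mathbb Z_p[[(1+p)^\kappa-1]]$.

### Eigenforms

A *weight* is a continuous character $w:\mathbf G\to\mathcal O^\times$. Let $V[w]$ be its eigenspace in $V$. By Facts 1 and 2, $eV[w]$ is dual to the finite $K$-algebra $\mathbf h^{\rm no}\otimes_{\mathcal O[[\mathbf G]],w}K$.

An *eigenform* is an element $f\in eV$ with $a(1,f)=1$ and $Tf=\lambda_f(T)f$ for all $T\in\mathbf h$. Write $w_f$ for its weight. It is *étale* if the local factor at $\lambda_f$ of the above algebra, for $w=w_f$, equals $K$. In that case, for $\phi\in V[w_f]$, let $\operatorname{pr}_f(\phi)f$ be the component of $e\phi$ in the generalised eigenspace $Kf$. Then

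$$\operatorname{pr}_f(T\phi)=\lambda_f(T)\operatorname{pr}_f(\phi).$$

The form $g_\alpha$ of §1.2 is the normalised vector in the representation of $g$ that is new away from $p$ and has Kirillov function $(\alpha_i\circ\operatorname{rec})\mathbf 1_{\mathcal O_{F_i}}$ at $\mathfrak p_i$.

To see that $g_\alpha\in V$, take a classical form $B$ of positive weight whose expansion is congruent to $1$ [Wi, Lemma 1.4.2]. After replacing $B$ by a power, it has trivial character and weight divisible by $p-1$. Then $g_\alpha B^{p^n}\to g_\alpha$, and the $S_{\mathfrak q}$-eigenvalues converge as well. By (4) and (5), $g_\alpha$ is an eigenform in $V$ with its classical eigenvalues.

### Twists

The character $\mathcal N(y)=N((y))/N_{F_p/\mathbb Q_p}(y_p)\in\mathbb Z_p^\times$ is trivial on totally positive elements of $F$. It extends to an idele class character and factors through $Z$. Put $\eta_s=\langle\mathcal N\rangle^{1-s}$, and define

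$$a(y,\phi\otimes\eta_s)=\eta_s(y)\,a(y,\phi).$$

Let $\phi$ be a classical cusp form and $\theta$ a locally constant function on $\mathbb Z_p^\times$. Then $\theta(\mathcal N(\mathfrak d\det))\phi$ is classical, with coefficients $\theta(\mathcal Ny)a(y,\phi)$. Passing to limits shows that twisting by $\eta_s$ is an isometry of $V$. Together with (4) and (5), it also gives

$$S_{\mathfrak q}(\phi\otimes\eta_s)=\eta_s(\varpi_{\mathfrak q})^2(S_{\mathfrak q}\phi)\otimes\eta_s,\qquad T(y)(\phi\otimes\eta_s)=\eta_s(y)(T(y)\phi)\otimes\eta_s.\tag{6}$$

Twisting commutes with $e$, because $\eta_s(p_p)=1$. So if $f$ is an étale eigenform, then so is $f\otimes\eta_s$, and

$$\operatorname{pr}_{f\otimes\eta_s}(\phi\otimes\eta_s)=\operatorname{pr}_f(\phi).\tag{7}$$

## 3. Families

Fix an étale eigenform $f$. Let $X=\mathbb Z_p^{1+r}$, with points $x=(\kappa,t_1,\dots,t_r)$. Put

$$\nu_t(y)=\exp\Big(\sum_it_i\log_iy_i\Big),\qquad w_x(z,u)=w_f(z,u)\langle\mathcal Nz\rangle^\kappa\nu_t(u).$$

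By (6), twisting by $\eta_s$ maps $V[w_f]$ onto $V[w_{x(s)}]$, where

$$x(s)=(s-1)\cdot(-2,1,\dots,1).$$

Let $Y$ be a direct summand of $X$, with linear coordinates $x_j$. Let $\Lambda(Y)$ be the ring of functions on $Y$ given by power series over $\mathcal O$ in the $(1+p)^{x_j}-1$. A *family over $Y$* is a collection $(\Phi_x)_{x\in Y}$ in $V$ such that each function $x\mapsto a(y,\Phi_x)$ lies in $\Lambda(Y)$.

**Lemma 1.** *For a family $\Phi$ over $Y$ and $T\in\mathbf h$, the function $x\mapsto a(1,T\Phi_x)$ lies in $\Lambda(Y)$.*

*Proof.* This holds on the span of the $T(y)$, which is dense in $\mathbf h$. The ring $\Lambda(Y)$ is compact and its evaluation maps are continuous, so it is closed under pointwise limits. ∎

**Lemma 2.** *There are a ball $\mathcal B=p^mX$ and étale eigenforms $f_x$ of weight $w_x$, for $x\in\mathcal B$, such that $f_0=f$ and:*

1. *$x\mapsto\lambda_{f_x}(T)$ is analytic for every $T\in\mathbf h$;*
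2. *if $\Phi$ is a family over $Y$ with $\Phi_x\in V[w_x]$, then $\operatorname{pr}_{f_x}(\Phi_x)$ is analytic on $Y\cap\mathcal B$;*
3. *$f_{x(s)}=f\otimes\eta_s$ for $s$ near $1$.*

*Proof.* Let $\widehat\Lambda$ be the completed local ring of $\mathcal O[[\mathbf G]][1/p]$ at $w_f$. It is also a completed local ring of $\mathcal O[[\mathbf G_0]][1/p]$. So it is a domain, flat over $\mathcal O[[\mathbf G_0]]$.

By Fact 2, $\mathbf h^{\rm no}$ embeds in a finite free $\mathcal O[[\mathbf G_0]]$-module. Hence $\mathbf h^{\rm no}\otimes_{\mathcal O[[\mathbf G_0]]}\widehat\Lambda$ is torsion-free over $\widehat\Lambda$, and so is its local factor $\mathbb T$ at $\lambda_f$. Since $f$ is étale, Nakayama's lemma shows that $\widehat\Lambda\to\mathbb T$ is onto. It is therefore an isomorphism.

Let $\mathcal A_m$ be the Tate algebra of the polydisc of radius $p^{-m}$ in the variables $\kappa,t_i$. The ring $\mathcal A=\varinjlim\mathcal A_m$ is local and Henselian. The weights $w_x$ define maps $\mathcal O[[\mathbf G]]\to\Lambda(X)\to\mathcal A_m$.

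The finite $\mathcal A$-algebra $\mathbf h^{\rm no}\otimes_{\mathcal O[[\mathbf G]]}\mathcal A$ is a product of local rings. Its factor at $\lambda_f$ is a quotient of $\mathcal A$, with completion $\mathbb T\otimes_{\widehat\Lambda}\widehat{\mathcal A}=\widehat{\mathcal A}$. So this factor is $\mathcal A$. By finiteness, the decomposition is already defined over $\mathcal A_m$ for some $m$:

$$\mathbf h^{\rm no}\otimes_{\mathcal O[[\mathbf G]]}\mathcal A_m=\mathcal A_m\times\mathcal A'.$$

Project to the first factor and evaluate at $x$. By duality this gives an étale eigenform $f_x$ satisfying assertion 1.

For assertion 2, Lemma 1 gives an $\mathcal O[[\mathbf G]]$-linear map $\mathbf h^{\rm no}\to\Lambda(Y)$. Extend it $\mathcal A_m$-linearly, with values in the analytic functions on $Y\cap\mathcal B$. The image of the idempotent $(1,0)$ is the function $\operatorname{pr}_{f_x}(\Phi_x)$.

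For assertion 3, apply assertion 2 to the family $f\otimes\eta_s$ over the line $\{x(s)\}$. The resulting analytic function is $1$ where $f_{x(s)}=f\otimes\eta_s$ and $0$ elsewhere. It equals $1$ at $s=1$, hence near $s=1$. ∎

Define analytic functions on $\mathcal B$ by

$$A_i(x)=\frac{\lambda_{f_x}(T(\varpi_i))}{\lambda_f(T(\varpi_i))\,\nu_t(\varpi_i)}.$$

They do not depend on the choice of $\varpi_i$, and $A_i(0)=1$. Write the linear term of $A_i$ as

$$\mu_i=a_i\kappa+\sum_jb_{ij}t_j,$$

and put $\mathcal L(f)=\det(-b_{ij})$. By (6) and Lemma 2(3), $A_i(x(s))=1$ near $s=1$. Hence

$$\mu_i(x(s))=0.\tag{8}$$

### Partially depleted Eisenstein series

For $J\subset P=\{1,\dots,r\}$, let $X_J\subset X$ be defined by $t_i=0$ for all $i\notin J$. Let $\mathbf 1_J(y)$ be $1$ if $y_i$ is a unit for every $i\in J$, and $0$ otherwise. For $x\in X_J$ and $y\in\mathcal Y$, put

$$a(y,E_J(x))=\mathbf 1_J(y)\,\nu_t(y)\sum_{\mathfrak a\mid(y),\ (\mathfrak a,p\mathfrak M)=1}N\mathfrak a^{-1}\langle N\mathfrak a\rangle^\kappa.$$

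The constant term is $0$ if $J\ne\emptyset$. For $J=\emptyset$, we require $\kappa\ne0$ and put

$$a_0(E_\emptyset(\kappa))=2^{-d}\zeta_{F,p}(1-\kappa)\prod_{\mathfrak q\mid\mathfrak M}\big(1-N\mathfrak q^{-1}\langle N\mathfrak q\rangle^\kappa\big).$$

**Lemma 3.** *The product $E_J(x)f$ lies in $V[w_x]$.*

*Proof.* Let $k\ge4$ be divisible by $p-1$. Right translation $V_{\mathfrak l}$ by $\operatorname{diag}(\varpi_{\mathfrak l}^{-1},1)$ replaces $a(y)$ by $a(y/\varpi_{\mathfrak l})$. Apply $\prod_{\mathfrak l\mid p\mathfrak M}(1-N\mathfrak l^{k-1}V_{\mathfrak l})$ to the series of Fact 4. The result is $E_\emptyset(k)$, which is therefore classical.

Right translation by $\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$, for $b\in F_p$, also preserves classical forms. Indeed, the translate is fixed by the upper unipotent matrices over $\mathcal O_{F,p}$ and by some principal congruence subgroup at $p$. Together these generate the $p$-component of some $\Gamma_n$.

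This translation multiplies $a(y)$ by $\psi_F(by_p/\mathfrak d_p)$ and fixes $a_0$. By Fourier inversion, for any locally constant $\theta:\mathcal O_{F,p}\to K$ there is a classical form with coefficients $\theta(y_p)a(y,E_\emptyset(k))$ and constant term $\theta(0)a_0(E_\emptyset(k))$. All these translations commute with the centre, so $S_{\mathfrak q}$ acts on this form by $N\mathfrak q^k$.

Now let $k\to\kappa$ in $\mathbb Z_p$, and let $\theta$ tend uniformly to the continuous function $\mathbf 1_J\nu_t$, keeping the same value at $0$. These classical forms tend uniformly to $E_J(x)$. By (3), $E_J(x)f\in V$.

The operator $S_{\mathfrak q}$ is continuous, and is multiplicative on classical forms. So it acts on $E_J(x)f$ by $\langle N\mathfrak q\rangle^\kappa\lambda_f(S_{\mathfrak q})$. This determines the action of $Z$, in which the primes $\mathfrak q$ are dense. The action of $\mathcal O_{F,p}^\times$ is read off from (3) and (4). ∎

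For $x\in X_J\cap\mathcal B$, define

$$L_J(x)=\operatorname{pr}_{f_x}(E_J(x)f),\qquad M_J(x)=\kappa L_J(x).$$

If $J\ne\emptyset$, then $E_J(x)f$ is a family over $X_J$. So $L_J$ is analytic by Lemma 2, and

$$M_J|_{\kappa=0}=0\qquad(J\ne\emptyset).\tag{9}$$

By Fact 4, $(\gamma^\kappa-1)E_\emptyset(\kappa)f$ extends to a family over $X_\emptyset$. So $M_\emptyset$ is analytic near $0$. As $\kappa\to0$, the series $\kappa E_\emptyset(\kappa)$ tends to the constant $-2C$. Therefore

$$M_\emptyset(0)=-2C.\tag{10}$$

The definitions give $\eta_s(y)a(y,\mathcal E(s))=a(y,E_P(x(s)))$. Since $\eta_s(\xi)=1$ for $\xi\gg0$, formula (3) yields

$$(\mathcal E(s)f)\otimes\eta_s=E_P(x(s))f.$$

Thus $\mathcal E(s)f\in V[w_f]$, so definition (2) makes sense. By (7) and Lemma 2(3),

$$L_p(f,f^*,s)=L_P(x(s))\quad\text{for $s$ near $1$}.\tag{11}$$

## 4. The leading term

**Lemma 4.** *For $i\in J$, we have $M_J=(1-A_i^{-1})M_{J\setminus\{i\}}$ on $X_{J\setminus\{i\}}\cap\mathcal B$.*

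*Proof.* By continuity we may assume $\kappa\ne0$. Put $E=E_{J\setminus\{i\}}(x)$, $E'=E_J(x)$ and $U=T(\varpi_i)$.

Since $t_i=0$, the coefficient $a(y,E)$ depends on $y_i$ only through the condition that $y_i$ be integral. The series $E'$ keeps exactly those coefficients of $E$ for which $y_i$ is a unit. So, for every finite idele $y$,

$$a(y\varpi_i,E-E')=a(y,E),\qquad a_0(E-E')=a_0(E).$$

For $y\in\mathcal Y$, formula (3) now gives

$$a(y\varpi_i,(E-E')f)=a_0(E)\,a(y\varpi_i,f)+\sum_\xi a(\xi y,E)\,a((1-\xi)y\varpi_i,f).$$

In a non-zero term, $\xi y$ is integral, and hence so is $(1-\xi)y$. Applying (4) to $f$, we find that the right side equals $\lambda_f(U)a(y,Ef)$. Thus

$$U(Ef-E'f)=\lambda_f(U)\,Ef.$$

Apply $\operatorname{pr}_{f_x}$ to obtain

$$\lambda_{f_x}(U)\,(L_{J\setminus\{i\}}-L_J)=\lambda_f(U)\,L_{J\setminus\{i\}}.$$

Finally, $\lambda_{f_x}(U)/\lambda_f(U)=A_i(x)$, because $t_i=0$. ∎

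Define a homogeneous polynomial of degree $|J|$ on $X_J$ by

$$D_J=\det\big(\delta_{ij}\mu_i-b_{ij}t_j\big)_{i,j\in J},\qquad D_\emptyset=1.$$

**Proposition 5.** *For every $J\subset P$, the Taylor series of $M_J+2C\,D_J$ at $0$ has no terms of degree at most $|J|$.*

*Proof.* We first record two properties of $D_J$ for $J\neq\emptyset$.

On $X_J$, the $i$-th row of the matrix sums to $\mu_i-\sum_{j\in J}b_{ij}t_j=a_i\kappa$. Hence $D_J|_{\kappa=0}=0$.

When $t_i=0$, the $i$-th column has $\mu_i$ on the diagonal and zeros elsewhere. Hence $D_J|_{t_i=0}=\mu_iD_{J\setminus\{i\}}$.

Now argue by induction on $|J|$. The case $J=\emptyset$ is (10). Let $J\ne\emptyset$, and put $Q=M_J+2CD_J$. By (9) and the first property, $Q|_{\kappa=0}=0$. For $i\in J$, Lemma 4 and the second property give

$$Q|_{t_i=0}=(1-A_i^{-1})M_{J\setminus\{i\}}+2C\mu_iD_{J\setminus\{i\}}.$$

The series $1-A_i^{-1}$ equals $\mu_i$ plus terms of degree at least two. By induction, $Q|_{t_i=0}$ has no terms of degree at most $|J|$.

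A monomial of degree at most $|J|$ omits at least one of the $|J|+1$ variables $\kappa$ and $t_i$ ($i\in J$). Its coefficient in $Q$ is unchanged when that variable is set to zero. So the coefficient vanishes. ∎

**Proof of Theorem B.** Restrict Proposition 5, with $J=P$, to the line $x(s)$. There $\kappa=-2(s-1)$ and $t_j=s-1$, while $\mu_i=0$ by (8). Hence $D_P(x(s))=\mathcal L(f)(s-1)^r$. By (11),

$$-2(s-1)L_p(f,f^*,s)=-2C\,\mathcal L(f)(s-1)^r+O\big((s-1)^{r+1}\big).$$

Divide by $-2(s-1)$. ∎

## 5. Weight one

Let $g$ be as in Theorem A, and let $K[\varepsilon]$ be the ring of dual numbers. We do not assume yet that $g_\alpha$ is étale.

**Lemma 6.** *Let $\tilde\lambda:\mathbf h^{\rm no}\to K[\varepsilon]$ be an $\mathcal O$-algebra homomorphism lifting $\lambda_{g_\alpha}$. There is a continuous lift $\tilde\rho:G_F\to\mathrm{GL}_2(K[\varepsilon])$ of $\rho$ with the following properties.*

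1. *For $\mathfrak q\nmid\mathfrak Np$, Frobenius has trace $\tilde\lambda(T_{\mathfrak q})$ and determinant $N\mathfrak q^{-1}\tilde\lambda(S_{\mathfrak q})$.*
2. *In the $i$-th basis, $\tilde\rho|_{G_i}$ becomes upper triangular after conjugation by a matrix congruent to $1$ modulo $\varepsilon$. Its lower right entry $\tilde\delta_i$ satisfies $\tilde\delta_i(\operatorname{rec}y)=\tilde\lambda(T(y))$ for non-zero integral $y\in F_i$.*
3. *If $\operatorname{tr}\tilde\rho=\operatorname{tr}\rho$, then $\tilde\lambda(T(\varpi_{\mathfrak q}))\in K$ for every $\mathfrak q\mid\mathfrak N$.*

*Proof.* The map $\tilde\lambda$ kills $(\ker\lambda_{g_\alpha})^2$. So it factors through a quotient that is finite over $\mathcal O$, and it is continuous.

Let $\mathbf h'\subset\mathbf h^{\rm no}$ be the closed subalgebra generated by the Hecke operators away from $\mathfrak N$. It acts semisimply on each $e\mathcal S_n$. Hence it embeds as a compact subring of $\prod_\lambda\overline{\mathbb Q}_p$, where $\lambda$ runs over the eigensystems in these spaces.

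By Fact 3 and Chebotarev's theorem, the traces and determinants of the $\rho_\lambda$ give a continuous two-dimensional pseudocharacter $\mathsf T:G_F\to\mathbf h'$, with determinant $\mathsf D$. Likewise, the characters $\delta_i$ give a character $\boldsymbol\delta_i:G_i\to\mathbf h'^\times$.

*Assertion 1.* The pseudocharacter $\tilde\lambda\circ\mathsf T$ lifts the trace of the absolutely irreducible representation $\rho$. By the theorem of Nyssen and Rouquier [Ny, Rou], it is the trace of a lift $\tilde\rho$. The image of $\tilde\rho$ spans $M_2(K[\varepsilon])$. So the matrix entries of $\tilde\rho$ are linear combinations of translates of its trace, and are continuous.

*Assertion 2.* We express ordinarity by a trace identity, as in [CS]. Put $\boldsymbol\delta_i'=\mathsf D/\boldsymbol\delta_i$, and extend $\mathsf T$ linearly to the group ring. For $h\in G_F$ and $\sigma,\sigma'\in G_i$,

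$$\mathsf T\big(h\,(\sigma-\boldsymbol\delta_i'(\sigma))\,(\sigma'-\boldsymbol\delta_i(\sigma'))\big)=0,$$

because this holds for every $\rho_\lambda$. Apply $\tilde\lambda$. Since the $\tilde\rho(h)$ span the matrix algebra,

$$(\tilde\rho(\sigma)-\tilde\delta_i'(\sigma))\,(\tilde\rho(\sigma')-\tilde\delta_i(\sigma'))=0.$$

Here $\tilde\delta_i$ lifts $\alpha_i$ and $\tilde\delta_i'$ lifts $\beta_i$. Choose $\sigma$ with $\alpha_i(\sigma)\ne\beta_i(\sigma)$, and diagonalise $\tilde\rho(\sigma)$ by a matrix congruent to $1$. The first factor is then diagonal, with a unit in the lower right corner. So the second row of the second factor vanishes for every $\sigma'$, as required.

*Assertion 3.* Let $I$ be the inertia group at $\mathfrak q$, and $\varphi$ a Frobenius element. Let $\Sigma\subset I$ be a set of representatives for the finite group $\rho(I)$.

There are only finitely many inertial types of bounded conductor. So only finitely many functions $\operatorname{tr}\rho_\lambda|_I$ occur. For each one that differs from $\operatorname{tr}\rho|_I$, choose $\sigma\in I$ where they differ, and form $\mathsf T(\sigma)-\operatorname{tr}\rho_\lambda(\sigma)$. Let $\Pi\in\mathbf h'$ be the product of these elements, enlarging $K$ if needed. Then $\lambda_{g_\alpha}(\Pi)\ne0$.

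Suppose $\lambda(\Pi)\ne0$. Then the Weil–Deligne representation $(\rho',N')$ of $\rho_\lambda$ at $\mathfrak q$ has $\rho'|_I\cong\rho|_I$. Its conductor exponent is

$$\operatorname{ord}_{\mathfrak q}\mathfrak N+\dim\rho'^{\,I}-\dim(\ker N')^I.$$

This is at most $\operatorname{ord}_{\mathfrak q}\mathfrak N$. So $\lambda$ is new at $\mathfrak q$, and $(\ker N')^I=\rho'^{\,I}$. By local–global compatibility, $T(\varpi_{\mathfrak q})$ acts on the corresponding forms by the scalar

$$\operatorname{tr}(\varphi\mid\rho'^{\,I})=|\Sigma|^{-1}\sum_{\sigma\in\Sigma}\operatorname{tr}\rho_\lambda(\varphi\sigma).$$

It follows that

$$\Pi\cdot\Big(|\Sigma|\,T(\varpi_{\mathfrak q})-\sum_{\sigma\in\Sigma}\mathsf T(\varphi\sigma)\Big)$$

kills every $e\mathcal S_n$, and so is zero in $\mathbf h^{\rm no}$. Apply $\tilde\lambda$, and use that $\tilde\lambda(\Pi)$ is a unit. ∎

**Lemma 7.** *In Lemma 6, suppose that $\det\tilde\rho=\det\rho$ and that, for each $i$,*

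$$(\tilde\delta_i/\alpha_i)\circ\operatorname{rec}=1+\varepsilon\,(\dot t_i\log_i+\dot A_i\operatorname{ord}_i)\quad\text{with }\dot t_i,\dot A_i\in K.$$

*Then there are $z_\tau\in K$ such that*

$$\sum_i(\dot t_i\,l_i+\dot A_i\,o_i)=\sum_\tau z_\tau m_\tau\quad\text{on }\mathcal U',\tag{12}$$

*and such that $\tilde\rho$ is conjugate to $\rho$ if all the $\dot t_i$, $\dot A_i$ and $z_\tau$ vanish.*

*Proof.* Write $\tilde\rho=(1+\varepsilon c)\rho$, where $c$ is a cocycle with values in $W\otimes_LK$. The restriction of $c$ to $G_H$ is a $\operatorname{Gal}(H/F)$-equivariant homomorphism. This restriction does not change when $\tilde\rho$ is conjugated by a matrix congruent to $1$. It is unramified outside $p$ and trivial at the infinite places, because its target is a $\mathbb Q_p$-vector space.

*Local description.* Let $\Delta_i=\operatorname{Gal}(H_i/F_i)$, and let $\chi_i=\beta_i/\alpha_i$, a non-trivial character of $\Delta_i$. By Lemma 6(2), in the $i$-th basis,

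$$c\circ\operatorname{rec}_{H_i}=\begin{pmatrix}c^0&c^+\\0&-c^0\end{pmatrix},\qquad -c^0=(\dot t_i\log_i+\dot A_i\operatorname{ord}_i)\circ N_{H_i/F_i}.$$

Equivariance gives $c^+(\sigma x)=\chi_i(\sigma)c^+(x)$ for $\sigma\in\Delta_i$. The continuous homomorphisms $H_i^\times\to K$ have a basis consisting of the valuation and the maps $\log_p\circ\,\tilde\tau\sigma$. Since $\chi_i\ne1$, there are $z_\tau\in K$ with

$$c^+=\sum_{\tau:F_i\to\overline{\mathbb Q}_p}2z_\tau\sum_{\sigma\in\Delta_i}\chi_i(\sigma)^{-1}\log_p\circ\,\tilde\tau\sigma.$$

*Reciprocity.* For $u=\sum x_n\otimes B_n\in\mathcal U'$ and a prime $\mathfrak P\mid p$ of $H$, put

$$[u]_{\mathfrak P}=\sum_n\operatorname{tr}\big(c(\operatorname{rec}_{\mathfrak P}x_n)B_n\big).$$

The $x_n$ are $p$-units, so Artin reciprocity gives $\sum_{\mathfrak P\mid p}[u]_{\mathfrak P}=0$. By equivariance, $[u]_{\mathfrak P}$ depends only on the prime of $F$ below $\mathfrak P$.

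The invariance of $u$ gives $\sigma u^0=u^0$ and $\sigma u^-=\chi_i(\sigma)u^-$ for $\sigma\in\Delta_i$. So for $\mathfrak P\mid\mathfrak p_i$,

$$[u]_{\mathfrak P}=2c^0(u^0)+c^+(u^-)=2|\Delta_i|\Big(-\dot t_il_i(u)-\dot A_io_i(u)+\sum_{\tau:F_i\to\overline{\mathbb Q}_p}z_\tau m_\tau(u)\Big).$$

There are $[H:F]/|\Delta_i|$ primes above $\mathfrak p_i$. Summing over all $\mathfrak P$ gives (12).

Finally, suppose that all the coefficients vanish. Then $c|_{G_H}$ is everywhere unramified, so it is zero by finiteness of the class group. Thus $c$ is inflated from a finite group, and is a coboundary. ∎

**Proof of Theorem A(1).** Suppose that $R\ne0$ and that $g_\alpha$ is not étale. The local factor of the Hecke algebra at $g_\alpha$, in its fixed weight, then surjects onto $K[\varepsilon]$. This gives a lift $\tilde\lambda\ne\lambda_{g_\alpha}$ that agrees with $\lambda_{g_\alpha}$ on $\mathbf G$.

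For this lift, $\det\tilde\rho=\det\rho$ and each $\tilde\delta_i/\alpha_i$ is unramified. So Lemma 7 applies with all $\dot t_i=0$. Restrict (12) to $\mathcal U$, where the $o_i$ vanish. Since $R\ne0$, all $z_\tau$ vanish. Evaluating (12) at $v_i$ then gives $\dot A_i=0$.

Hence $\tilde\rho$ is conjugate to $\rho$, and $\tilde\delta_i=\alpha_i$. By the three parts of Lemma 6, $\tilde\lambda$ takes values in $K$ on a set of topological generators of $\mathbf h^{\rm no}$. So $\tilde\lambda=\lambda_{g_\alpha}$, a contradiction. ∎

A similar criterion is proved in [BDF, Theorem A] for exotic and CM forms, assuming that $F/\mathbb Q$ is Galois and that Leopoldt's conjecture holds.

**Proof of Theorem A(2).** Apply Lemma 2 to $f=g_\alpha$. For each $j$, put

$$\tilde\lambda=\lambda_f+\varepsilon\,\frac{\partial\lambda_{f_x}}{\partial t_j}\Big|_{x=0}.$$

The $S_{\mathfrak q}$-eigenvalues of $f_x$ do not depend on $t_j$, so $\det\tilde\rho=\det\rho$. For non-zero integral $y\in F_i$,

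$$\lambda_{f_x}(T(y))=\alpha_i(\operatorname{rec}y)\,\nu_t(y)\,A_i(x)^{\operatorname{ord}_iy}.$$

So Lemma 7 applies with $\dot t_i=\delta_{ij}$ and $\dot A_i=b_{ij}$. It shows that $l_j+\sum_ib_{ij}o_i$ is a linear combination of the $m_\tau$. Column operations now give

$$R'=\det\begin{pmatrix}m_\tau(u_a)&0\\ m_\tau(v_i)&-b_{ij}\end{pmatrix}=R\cdot\mathcal L(g_\alpha).$$

Combine this with Theorem B. ∎

## 6. Non-vanishing of the denominator

We use two transcendence theorems.

- **Brumer** [Br]. For a number field $H\subset\overline{\mathbb Q}_p$, the map $\log_p:\mathcal O_H^\times\otimes\overline{\mathbb Q}\to\overline{\mathbb Q}_p$ is injective.
- **Roy's strong six exponentials theorem** [Roy]. Consider a $2\times3$ matrix whose entries are $\overline{\mathbb Q}$-linear combinations of $p$-adic logarithms of algebraic numbers. If its rows are linearly independent over $\overline{\mathbb Q}$, and so are its columns, then it has rank two.

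Take $H$ Galois over $\mathbb Q$, and enlarge $L$ as needed. In any of the local bases, $u^-=\operatorname{tr}(nu)$, where $n=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. In both cases of Corollary 2, $F/\mathbb Q$ is abelian, so $C\neq0$. By Theorem A, it remains to prove $R\ne0$.

**Proof of Corollary 2(a).** Here $\rho$ extends to a representation $\rho_0$ of $G_{\mathbb Q}$. Choose a basis with $\rho_0|_{G_{\mathbb Q_p}}=\operatorname{diag}(\beta,\alpha)$, and put $m(u)=\log_p\operatorname{tr}(nu)$.

The group $\operatorname{Gal}(F/\mathbb Q)$ acts on $\mathcal U$. Each of its characters $\psi$ is even, so by Dirichlet's theorem the $\psi$-eigenspace is a line $Lu_\psi$. Up to non-zero scalars, the forms $m_\tau$ are the forms $m\circ\sigma$ for $\sigma\in\operatorname{Gal}(F/\mathbb Q)$. Hence $R$ is a non-zero multiple of

$$\det(\psi(\sigma))_{\psi,\sigma}\cdot\prod_\psi m(u_\psi).$$

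The character determinant is non-zero. Suppose that $m(u_\psi)=0$ for some $\psi$. By Brumer's theorem, $n$ lies in

$$W'=\{B\in W:\operatorname{tr}(Bu_\psi)=0\}.$$

This is a proper $G_{\mathbb Q}$-subrepresentation of $W$, and an even twist of $W/W'$ embeds in $\mathcal O_H^\times\otimes L$. Every irreducible constituent of $\mathcal O_H^\times\otimes L$ has a non-zero vector fixed by complex conjugation $c_\infty$. Since $c_\infty$ fixes only a line in $W$, the space $W'$ lies in the plane $W^{c_\infty=-1}$.

We cannot have $W'=Ln$, since $\ker n$ would then be stable under $\rho_0$. So $W'$ is the whole plane. Its orthogonal complement for the trace form is $L\rho_0(c_\infty)$, which is therefore a stable line. The group $G_{\mathbb Q}$ acts on this line through an even character $\omega$. We have $\omega^2=1$ because conjugation preserves determinants, and $\omega\ne1$ by Schur's lemma. Thus $\rho_0\cong\rho_0\otimes\omega$ is induced from the real quadratic field cut out by $\omega$.

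The stable line lies in $n^\perp=L\operatorname{diag}(1,-1)\oplus Ln$ and differs from $Ln$. Since $\alpha\ne\beta$, it must be $L\operatorname{diag}(1,-1)$. So $\omega$ is trivial on $G_{\mathbb Q_p}$, which contradicts (H3). ∎

**Proof of Corollary 1.** Take $F=\mathbb Q$ and $\mathfrak M=1$ in Corollary 2(a). The residue of $\zeta_p$ at $s=1$ is $1-1/p$, so $C=(p-1)/4p$. ∎

Conversely, suppose that $F=\mathbb Q$ and (H3) fails. Then $\mathcal U$ is spanned by the fundamental unit of the real quadratic field tensored with $\operatorname{diag}(1,-1)$. So $u^-=0$, and the denominator in (1) vanishes.

**Proof of Corollary 2(b).** By Frobenius reciprocity, the maps $B\mapsto\operatorname{tr}(Bu)$ identify $\mathcal U$ with $\operatorname{Hom}_{G_{\mathbb Q}}(\operatorname{Ind}W,\mathcal O_H^\times\otimes L)$. Since $\operatorname{Ind}W$ is absolutely irreducible, the evaluation map

$$\mathcal U\otimes_L\operatorname{Ind}W\to\mathcal O_H^\times\otimes L$$

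is injective.

There are four possible forms $m_\tau$, one for each of the two primes and each ordering of the characters at that prime. Each is $\log_p$ of evaluation at a vector of $\operatorname{Ind}W$. These four vectors are the upper and lower nilpotent matrices in the two copies of $W$, so they are linearly independent.

Evaluate the four forms on a basis of $\mathcal U$. By Brumer's theorem, the eight entries of the resulting $2\times4$ matrix are linearly independent over $\overline{\mathbb Q}$. By Roy's theorem, any three columns have rank two. So the non-zero column given by $\alpha_1$ is not proportional to both columns at $\mathfrak p_2$. This gives $R\ne0$ for at least one choice of $\alpha_2$. ∎

**Remark (the order $r-1$ is attained for every $r$).** In case (a), suppose that $\rho_0$ is induced from an imaginary quadratic field $k$ in which $p$ splits. Then $G_{\mathbb Q}$ acts on $\operatorname{diag}(1,-1)$ through the odd character of $k$, so every $l_j$ vanishes on $\mathcal U$. Hence $R'/R=\det(l_j(v_i))$. Up to a non-zero rational factor, this is Gross's regulator for $Fk/F$. It is non-zero because $Fk/\mathbb Q$ is abelian [Gr, §2]. So $L_p(g_\alpha,g_\alpha^*,s)$ vanishes to order exactly $r-1$ at $s=1$.

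## References

- [BD] J. Bellaïche, M. Dimitrov, *On the eigencurve at classical weight 1 points*, Duke Math. J. 165 (2016).
- [BDF] A. Betina, S. Deo, F. Fité, *On the Hilbert eigenvariety at exotic and CM classical weight 1 points*, Math. Z. 298 (2021).
- [BDJ] D. Barrera Salazar, M. Dimitrov, A. Jorza, *$p$-adic $L$-functions of Hilbert cusp forms and the trivial zero conjecture*, arXiv:1709.08105.
- [Br] A. Brumer, *On the units of algebraic number fields*, Mathematika 14 (1967).
- [Ca] H. Carayol, *Sur les représentations $\ell$-adiques associées aux formes modulaires de Hilbert*, Ann. Sci. ÉNS 19 (1986).
- [Ci] C. Citro, *$\mathcal L$-invariants of adjoint square Galois representations coming from modular forms*, IMRN (2008).
- [Co] P. Colmez, *Résidu en $s=1$ des fonctions zêta $p$-adiques*, Invent. Math. 91 (1988).
- [CS] F. Calegari, J. Specter, *Pseudorepresentations of weight one are unramified*, Algebra Number Theory 13 (2019).
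- [Da] S. Dasgupta, *Factorization of $p$-adic Rankin $L$-series*, Invent. Math. 205 (2016).
- [DDP] S. Dasgupta, H. Darmon, R. Pollack, *Hilbert modular forms and the Gross–Stark conjecture*, Ann. of Math. 174 (2011).
- [DLR] H. Darmon, A. Lauder, V. Rotger, *Gross–Stark units and $p$-adic iterated integrals attached to modular forms of weight one*, Ann. Math. Québec 40 (2016).
- [DM] M. Dimitrov, A. Maksoud, *$\mathcal L$-invariants of Artin motives*, arXiv:2205.09719.
- [DR] P. Deligne, K. Ribet, *Values of abelian $L$-functions at negative integers over totally real fields*, Invent. Math. 59 (1980).
- [Gr] B. Gross, *$p$-adic $L$-series at $s=0$*, J. Fac. Sci. Univ. Tokyo 28 (1981).
- [GS] R. Greenberg, G. Stevens, *$p$-adic $L$-functions and $p$-adic periods of modular forms*, Invent. Math. 111 (1993).
- [H88] H. Hida, *A $p$-adic measure attached to the zeta functions associated with two elliptic modular forms II*, Ann. Inst. Fourier 38 (1988).
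- [H89a] H. Hida, *On nearly ordinary Hecke algebras for GL(2) over totally real fields*, Adv. Stud. Pure Math. 17 (1989).
- [H89b] H. Hida, *Nearly ordinary Hecke algebras and Galois representations of several variables*, in Algebraic Analysis, Geometry, and Number Theory, Johns Hopkins Univ. Press, 1989.
- [H91] H. Hida, *On $p$-adic $L$-functions of GL(2)×GL(2) over totally real fields*, Ann. Inst. Fourier 41 (1991).
- [H06] H. Hida, *Hilbert Modular Forms and Iwasawa Theory*, Oxford Univ. Press, 2006.
- [Ma] A. Maksoud, *On generalized Iwasawa main conjectures and $p$-adic Stark conjectures for Artin motives*, arXiv:2103.06864.
- [Ny] L. Nyssen, *Pseudo-représentations*, Math. Ann. 306 (1996).
- [Ri] Ó. Rivero, *Cyclotomic derivatives of Beilinson–Flach classes and a new proof of a Gross–Stark formula*, arXiv:2103.00990.
- [Ro] G. Rosso, *Derivative at $s=1$ of the $p$-adic $L$-function of the symmetric square of a Hilbert modular form*, arXiv:1306.4935.
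- [Rou] R. Rouquier, *Caractérisation des caractères et pseudo-caractères*, J. Algebra 180 (1996).
- [Roy] D. Roy, *Matrices whose coefficients are linear forms in logarithms*, J. Number Theory 41 (1992).
- [RR] Ó. Rivero, V. Rotger, *Derived Beilinson–Flach elements and the arithmetic of the adjoint of a modular form*, arXiv:1806.10022.
- [RRV] M. Roset, V. Rotger, V. Vatsal, *On the $\mathcal L$-invariant of the adjoint of a weight one modular form*, arXiv:1912.05518.
- [RT] J. Rogawski, J. Tunnell, *On Artin $L$-functions associated to Hilbert modular forms of weight one*, Invent. Math. 74 (1983).
- [Sh] G. Shimura, *The special values of the zeta functions associated with Hilbert modular forms*, Duke Math. J. 45 (1978).
- [Sp] M. Spiess, *On special zeros of $p$-adic $L$-functions of Hilbert modular forms*, Invent. Math. 196 (2014).
- [Ta] R. Taylor, *On Galois representations associated to Hilbert modular forms*, Invent. Math. 98 (1989).
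- [Wi] A. Wiles, *On ordinary $\lambda$-adic representations associated to modular forms*, Invent. Math. 94 (1988).
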